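\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{Heavy tails and thermalization rates for fractional noise in weakly confining potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the tail and relaxation exponents of overdamped motion driven by fractional Gaussian noise, of any Hurst index $0<H<1$, in a marginally confining potential. Both are fixed by one survival exponent $\theta$, which depends on temperature but not on the shape of the well. For $\theta>1$ the stationary probability beyond a distance $R$ is $R^{-(\theta-1)/H+o(1)}$, and the $L^1$ distance from the stationary probability density function (pdf) is $t^{-(\theta-1)+o(1)}$. The maximal temperature is the unique root of $\theta=1$. We give explicit bounds on $\theta$ that become sharp as $T\to0$ and as $H\to1$. The Cauchy family of equilibria in a logarithmic potential, with $T_{max}=2\epsilon_0/k_B$, is the case $H=1/2$.
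\end{abstract}
\maketitle

A random motion is said to thermalize if its pdf tends to a limit that is independent of the initial position. For white noise this limit is the Gibbs-Boltzmann pdf, and its properties can be read off the potential. In this way Garbaczewski and Stephanovich \cite{gs} found that $V=\epsilon_0\ln(1+x^2)$ supports the heavy-tailed equilibria $\rho_*\propto(1+x^2)^{-\alpha}$, $\alpha=\epsilon_0/k_BT$, only for $T<2\epsilon_0/k_B$. The algebraic approach to these pdfs has since been calculated from the Fokker-Planck equation \cite{kb,hms}.

We extend this picture to noise with memory, for which neither tool is available. With unit mobility, let
\begin{equation}\label{model}
dX_t=-V'(X_t)\,dt+\sqrt{2k_BT}\,dB_t ,
\end{equation}
where $B$ is two-sided fractional Brownian motion, with $B_0=0$ and $\langle(B_t-B_s)^2\rangle=|t-s|^{2H}$. For $H\ne1/2$ there is no fluctuation-dissipation relation, and $T$ just measures the noise intensity.

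For $V\sim|x|^c$, Guggenberger, Chechkin and Metzler \cite{gcm} conjectured, with numerical support, that confinement sets in at $c=2-1/H$. The optimal fluctuation method of Meerson and Sasorov \cite{ms} gives $-\ln\rho_*\propto|x|^{2(1-2H+Hc)}$. That power vanishes at the marginal value of $c$, which is the counterpart of the logarithmic potential. The rigorous relaxation estimates known to us, e.g. \cite{hairer,pr}, are upper bounds for restoring forces that grow at least linearly. We ask what the tails and the relaxation law are in the marginal case.

Accordingly, we assume only that $V'$ is globally Lipschitz and that, for some $a>0$,
\begin{equation}\label{marg}
\lim_{|x|\to\infty}{\rm sgn}(x)\,|x|^{\nu}V'(x)=a,\qquad \nu=\frac1H-1 .
\end{equation}
The potential need be neither even nor single-welled. An example is $V'=ax(1+x^2)^{-1/(2H)}$. We set
\begin{gather}
\kappa=a(2k_BT)^{-1/(2H)},\qquad
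\alpha=C_H\kappa^{2H}\equiv\frac{\epsilon_0}{k_BT},\nonumber\\
C_H=\frac{\Gamma(1+H)}{4H^{4H}(1-H)^{2-2H}\,\Gamma(1-H)\Gamma(2H)} .\label{alpha}
\end{gather}
Since $C_{1/2}=1$, this agrees with the notation of Ref.~\cite{gs}. Let $p(t)$ be the probability that the solution of
\begin{equation}\label{Y}
Y_t=1+B_t-\kappa\int_0^tY_s^{-\nu}ds
\end{equation}
survives, i.e. does not reach zero, up to time $t$. We shall prove four statements.

(A) {\em The limit $\theta=-\lim_{t\to\infty}\ln p(t)/\ln t$ exists. It is a continuous, nondecreasing, convex function of $\kappa^H$, and}
\begin{equation}\label{bounds}
\alpha\le\theta\le\big(\sqrt\alpha+\sqrt{1-H}\big)^2 .
\end{equation}
{\em Exactly one temperature, $T_{max}$, gives $\theta=1$.}

(B) {\em For $0<T<T_{max}$ there is a unique steady state. It has a pdf $\rho_*$, and for either sign, as $R\to\infty$,}
\begin{equation}\label{tail}
\int_{\pm x>R}\rho_*(x)\,dx=R^{-(\theta-1)/H+o(1)} .
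\end{equation}

(C) {\em For $T>T_{max}$ there is no steady state, and the mean fraction of time spent in any bounded set tends to zero.}

(D) {\em For $0<T<T_{max}$, any initial point $x_0$ and any $q>(\theta-1)/H$, the pdf $\rho(x,t)$ of $X_t$ obeys}
\begin{gather}
\int|\rho(x,t)-\rho_*(x)|\,dx=t^{-(\theta-1)+o(1)},\label{rate}\\
\langle|X_t|^q\rangle=t^{Hq+1-\theta+o(1)} .\label{mom}
\end{gather}

Relations between a survival exponent and a spatial one are familiar from scaling arguments for free motion \cite{zrm}. The difficulty here is that the particle is never renewed in the well. Conditioning on a long future excursion distorts the past noise on all time scales, and might keep the particle away from the well when that excursion is due to start. We deal with this by splitting the noise into independent scales and applying the Lov\'asz local lemma.

Let us first collect the tools. After dividing $X$ by $\sqrt{2k_BT}$ we have $dX=b(X)dt+dB$, where $b$ is bounded, has a Lipschitz constant $L$, and $b(x)\sim-\kappa\,{\rm sgn}(x)|x|^{-\nu}$. We write $\varphi_{s,t}(x)$ for the position at time $t$ of the solution released from $x$ at time $s$. If $X$ and $X'$ are driven by paths $w$ and $w+g$, with $g$ smooth, then
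\begin{equation}\label{order}
X'_t-X_t=e^{\int_s^t l}(X'_s-X_s)+\int_s^te^{\int_u^t l}\,dg_u
\end{equation}
for a function $l$ with $|l|\le L$. Thus the position increases with the initial point and with the noise increments. Fix a smooth nondecreasing step $\chi$, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. If $m\chi$ is added to the noise, $\varphi_{0,1}(x)$ becomes a function of $m$ with slopes in $[e^{-L},e^L]$.

We use two standard Gaussian facts \cite{bog}. By Fernique's theorem, an almost surely finite supremum of the modulus of a centered Gaussian process exceeds $u$ with probability at most $Ce^{-cu^2}$. (From now on $C,c$ are positive constants that may change from line to line.) By the Cameron-Martin theorem, $B$ and $B+h$ have equivalent laws if $h$ has finite Cameron-Martin norm. For smooth $h$, with $h(0)=0$ and $h'$ of compact support, this norm is
\begin{equation}\label{norm}
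\|h\|^2={\rm const}\int|\xi|^{2H-1}|\widehat{h'}(\xi)|^2d\xi .
\end{equation}
H\"older's inequality gives $P(B+h\in{\cal A})\le P(B\in{\cal A})^{1-1/u}e^{(u-1)\|h\|^2/2}$ for $u>1$. Optimizing over $u$ we get, as in Ref.~\cite{ad},
\begin{equation}\label{shift}
\sqrt{-\ln P(B\in{\cal A})}\le\sqrt{-\ln P(B+h\in{\cal A})}+\frac{\|h\|}{\sqrt2}.
\end{equation}

We also need a survival criterion. Suppose that, for some $m\ge0$ and some measurable $z$ that is positive for $s>0$, a path $w$ satisfies
\begin{equation}\label{crit}
m+w_s\ge z_s+\kappa\int_0^sz_u^{-\nu}du,\qquad 0\le s\le t .
\end{equation}
Then the solution of Eq.~\eqref{Y}, driven by $w$ and started from $m+1$, survives up to $t$. Indeed, $Y_s\ge1+z_s+I_s$ with $I_s=\kappa\int_0^s(z^{-\nu}-Y^{-\nu})$. While $I>-1$ we have $Y>z$, so $I$ cannot decrease. Hence $I\ge0$ and $Y\ge1$ throughout. Since $1-H\nu=H$, Eq.~\eqref{Y} is scale invariant, and survival from $m+1$ has probability $p(t(m+1)^{-1/H})$. A fixed $m$ therefore has no effect on exponents.

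We begin with Eq.~\eqref{bounds}, which we prove for both the lower and the upper limit of $-\ln p(t)/\ln t$. The process $Z_u=e^{-Hu}B_{e^u}$ is stationary, with covariance $\cosh Hu-\frac12|2\sinh(u/2)|^{2H}\ge0$. The integral of this covariance over the line is
\begin{equation*}
S=\frac1H+\int_0^1\frac{1-(1-x)^{2H}}{x^{1+H}}dx
=\frac{2\Gamma(1-H)\Gamma(2H)}{\Gamma(1+H)} .
\end{equation*}
The function $y+\kappa y^{-\nu}/H$ has its minimum $\sigma=y_*/(1-H)$ at $y_*=[\kappa(1-H)/H^2]^H$. Eq.~\eqref{alpha} says that $\alpha=\sigma^2/2S$.

Suppose that $Y$ survives up to $e^U$. Integrate Eq.~\eqref{Y} against $s^{-H-1}ds$ on $[1,e^U]$ plus a mass $e^{-HU}/H$ at $e^U$. This measure gives weight $s^{-H}/H$ to $[s,e^U]$. With $y_u=e^{-Hu}Y_{e^u}$ we obtain
\begin{equation*}
\frac{1+Z_U}H+\int_0^U\!Z_u\,du\ge\int_0^U\!\Big(y_u+\frac\kappa Hy_u^{-\nu}\Big)du\ge\sigma U .
\end{equation*}
The left side is Gaussian, with mean $1/H$ and variance $SU+o(U)$. Hence $p(e^U)\le e^{-\alpha U+o(U)}$.

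For the other bound let $S'$ be the integral of the covariance over $[-u_0,u_0]$, and take
\begin{equation*}
h_s=\frac\sigma{S'}\Big\langle B_s\int_{-u_0}^{U+u_0}Z_u\,du\Big\rangle .
\end{equation*}
Then $h_s\ge0$ for $s\ge0$, $h_s\ge\sigma s^H$ on $[1,e^U]$, and $\|h\|^2\le(\sigma/S')^2S(U+2u_0)$. By Molchan's theorem \cite{mol}, recently sharpened in Ref.~\cite{hn}, $B>-1$ on $[0,e^U]$ with probability $e^{-(1-H)U+o(U)}$. On that event $B+h$ satisfies Eq.~\eqref{crit} with $z_s=y_*s^H$ and $m=1+\sigma$. Eq.~\eqref{shift}, with $U\to\infty$ and then $u_0\to\infty$, gives the upper bound in Eq.~\eqref{bounds}.

To go further we split the noise into scales. For a Wiener process $W$ and $0\le r<r'\le\infty$ put
\begin{equation}\label{mvn}
B^{r,r'}_t=c_H\!\int_{r<|s|\le r'}\!\!\big[(t-s)_+^{H-\frac12}-(-s)_+^{H-\frac12}\big]dW_s ,
\end{equation}
so that $B=B^{0,\infty}$ is the Mandelbrot-Van Ness representation \cite{mvn}. The process $B^{r,r'}$ is continuous, constant for $t\le-r'$, and smooth for $|t|<r$. Given $\ell\ge1$, $K\ge2$ and $n\ge1$, let $r_j=\ell K^j$. Then $B$ is the sum of the independent components $B^{(-1)}=B^{0,r_0}$, $B^{(j)}=B^{r_j,r_{j+1}}$ for $0\le j<n$, and $B^{(n)}=B^{r_n,\infty}$.

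For the moment let $\theta$ denote the lower limit. The following {\em factorization property} says that survival can be arranged one component at a time.

{\em For each $\delta>0$ there are $\eta>0$, arbitrarily large $K$, and $v\ge0$, such that for all $\ell,n$ one can find events $E_j$ determined by $B^{(j)}$, $-1\le j\le n$, and a smooth nonrandom $h$ vanishing for $t\le0$, with these properties:}

(i) $P(E_j)\ge K^{-\theta-\delta}$ {\em and} $\|h\|^2\le\delta n\ln K$;

(ii) {\em on $E_j$, $j\ge0$, we have $|\partial_tB^{(j)}|\le vr_j^{H-1}$ on $[-r_j/2,0]$;}

(iii) {\em on $\bigcap_jE_j$ the path $B+h$ satisfies Eq.~\eqref{crit} up to time $r_n$, with $z_t\ge\eta t^H$ and a nonrandom $m$ independent of $n$.}

By scaling it suffices to prove this for $\ell=1$. Put $\gamma=\min(H,1-H)$, $\omega(t)=\min(t,1/t)^\gamma$ and
\begin{equation*}
\Lambda_r=\sup_{t>0}\frac{|B_t^{r,\infty}-{\bf1}_{t\ge r}B_t|}{t^H\omega(t/r)} .
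\end{equation*}
The law of $\Lambda_r$ does not depend on $r$. This variable is finite, because $B^{1,\infty}_t=O(t)$ at zero, while integration by parts gives $B^{0,1}_t=O(1+t^{H-1/2})$ at infinity. With $\Omega(t)=\omega(t)+\omega(t/K)$ we have, for $t>0$,
\begin{equation}\label{err}
|B_t^{1,K}-{\bf1}_{1\le t<K}B_t|\le(\Lambda_1+\Lambda_K)\,t^H\Omega(t) .
\end{equation}

Fix $\eta\in(0,1)$, and let $\lambda=(\ln K)^{1/4}$ and $J=[e^\lambda,Ke^{-\lambda}]$. Let $E'$ be the event that some continuous $y>0$ satisfies
\begin{equation}\label{E1}
B^{1,K}_t+\eta t^H>y_t+\kappa\int_{e^\lambda}^ty_s^{-\nu}ds,\qquad t\in J .
\end{equation}
For large $K$ we have $2e^{-\gamma\lambda}\ln K+e^{-H\lambda}<\eta$. By Eq.~\eqref{err}, $E'$ then holds with $y=Y$ whenever $Y$ survives up to $K$ and $\Lambda_1+\Lambda_K\le\ln K$. So $P(E')\ge p(K)-Ce^{-c\ln^2K}$.

Let $E''$ be the event that, for $t>0$,
\begin{equation*}
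B^{1,K}_t\ge\begin{cases}-\lambda t^H\Omega(t),&t\notin[1,K),\\ -\lambda t^H,&t\in[1,K)\setminus J.\end{cases}
\end{equation*}
The set $[1,K)\setminus J$ is covered by $O(\lambda)$ intervals $[e^i,e^{i+1}]$. Eq.~\eqref{err} and Fernique's bound thus give $P(E'')\ge1-C\lambda e^{-c\lambda^2}$.

For fixed $s$ the kernel in Eq.~\eqref{mvn} has one sign for all $t\ge0$. Hence the values $B^{1,K}_t$, $t\ge0$, have nonnegative covariances. By Pitt's theorem \cite{pitt}, increasing functions of such a Gaussian vector are nonnegatively correlated. Polygonal approximation extends this to open or closed increasing sets of paths, so $P(E'\cap E'')\ge P(E')P(E'')$. By the definition of the lower limit, this exceeds $2K^{-\theta-\delta}$ for some arbitrarily large $K$.

We let $E_0$ be $E'\cap E''$ together with the bound (ii), and $E_j$, $0<j<n$, its rescaled copies. The event $E_{-1}$ requires $|B^{(-1)}_t|\le\lambda$ on $[0,1]$ and $|B^{(-1)}_t|\le\lambda t^H\omega(t)$ for $t\ge1$. The event $E_n$ requires (ii) and $|B^{(n)}_t|\le\lambda t^H\omega(t/r_n)$ on $(0,r_n]$. With $K$ large, and then $v$ large, all these events obey (i). For $H=1/2$ the derivatives in (ii) vanish, and we take $v=0$.

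Assume that all $E_j$ occur and that $K^{-\gamma}\le1/2$. On $[0,1]$ we have $B_t\ge-5\lambda$. On $[r_j,r_{j+1})$ the components other than $B^{(j)}$ add up to at least
\begin{equation*}
-2\lambda t^H\sum_{i=0}^n\omega(t/r_i)\ge-4\lambda t^H\Omega(t/r_j).
\end{equation*}
This is at least $-8\lambda t^H$, and for large $K$ it is at least $-\eta t^H$ on $r_jJ$. Define $z_t$ as $\eta t^H$ plus, on each $r_jJ$, the rescaled function $y$ of Eq.~\eqref{E1}. With $G=\kappa\eta^{-\nu}/H$ we have $\kappa\int_0^tz^{-\nu}\le Gt^H$. Therefore the deficit $z_t+\kappa\int_0^tz^{-\nu}-B_t$ is at most
\begin{equation}\label{def}
\begin{cases}
3\eta t^H+G(e^\lambda r_j)^H&\text{on }r_jJ,\\
(9\lambda+1+G)\,t^H&\text{elsewhere on }[1,r_n].
\end{cases}
\end{equation}
On $[0,1]$ it is at most $m=5\lambda+1+G$.

It remains to cover the deficit cheaply. Take a smooth $\psi\ge0$, compactly supported in $(0,\infty)$, with $\psi\ge t^H$ on $[1,e]$. For $\psi_i(t)=e^{iH}\psi(e^{-i}t)$, the scalar product of Eq.~\eqref{norm} obeys $|(\psi_i,\psi_j)|\le Ce^{-(1+H)|i-j|}$, as one sees by bounding the Fourier transform of the narrower function by its supremum. Let $h_i$ be the supremum of the bound \eqref{def}, divided by $t^H$, over $[e^i,e^{i+1}]\cap[1,r_n]$. Then $h=\sum_{0\le i\le\ln r_n}h_i\psi_i$ gives (iii), and
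\begin{equation*}
\|h\|^2\le C\sum_ih_i^2\le Cn\big[\eta^2\ln K+G^2+\lambda(\lambda+G)^2\big],
\end{equation*}
with $C$ depending only on $H$. Since $\lambda^3=o(\ln K)$, we get (i) by choosing first $\eta$ small and then $K$ large. This proves the factorization property.

Statement (A) now follows. By (i), (iii), Eq.~\eqref{shift} and monotonicity of $p$, the upper limit of $-\ln p(t)/\ln t$ is at most $(\sqrt{\theta+\delta}+\sqrt\delta)^2$ for every $\delta$. So the limit exists. It is nondecreasing in $\kappa$ by Eq.~\eqref{crit}.

Next, with $k=\kappa^H$, the force $\kappa z^{-\nu}=z(k/z)^{1/H}$ is jointly convex in $(k,z)$. A convex combination of noise paths that give survival for $k_1$ and $k_2$ therefore satisfies Eq.~\eqref{crit}, with $m=1$, for the same combination of $k_1$ and $k_2$. Gaussian measures are log-concave \cite{bor}: $P({\cal A})\ge P({\cal A}_1)^uP({\cal A}_2)^{1-u}$ if ${\cal A}\supset u{\cal A}_1+(1-u){\cal A}_2$. Thus $\theta$ is convex in $k$. It is then continuous for $k>0$, and strictly increasing wherever it exceeds its value $1-H$ at $k=0$. By Eq.~\eqref{bounds} it takes the value $1$ exactly once.

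Let us return to the motion in the well. Write $\tau_tw=w_{t+\cdot}-w_t$. A {\em steady state} is a family of probability laws $\pi_w$ for the position at time zero, given the noise $w$, with two properties. It depends only on the past of $w$, and for each $t\ge0$ the map $\varphi_{0,t}$ carries $\pi_w$ to $\pi_{\tau_tw}$ almost surely. We write $\mu$ for the average of $\pi_w$.

{\em A steady state exists unless $t^{-1}\int_0^tP(|X_s|\le M)ds\to0$ for all $M$ and all initial points.} This is the Krylov-Bogoliubov argument \cite{arn}. The flow extends continuously to $[-\infty,\infty]$, with fixed end points. The time averages of the laws of $(\tau_sB,X_s)$ are then tight, and some subsequence has an invariant limit that charges finite positions. For each average, a bounded function of the noise may be replaced by its conditional mean given the past when it is integrated against a continuous function of the position. This persists in the limit, because the noise marginal is fixed. So the limiting $\pi_w$ depends only on the past. Its mass on finite positions is shift invariant, hence a positive constant by ergodicity of the noise, and we normalize it.

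{\em If a steady state exists, it is unique and attracts every initial point.} This is an instance of synchronization by noise, cf. Ref.~\cite{fgs}, and it has a short direct proof. Let $x_*(w)$ be the lowest median of $\pi_w$. Since the flow consists of increasing bijections, $X^*_t=x_*(\tau_tB)$ is a stationary solution determined by the past noise. With $f=\tanh$, the time average of $f(X^*_t)$ tends to $\int fd\mu$ almost surely.

By equivalence of laws, the same holds for all the noises $B+m\chi$ with integer $m$, and these have the same $x_*$. For large $m$ the two solutions belonging to $\pm m$ enclose $X_t=\varphi_{0,t}(x_0)$ at $t=1$, hence at all later times. So $f(X_t)$ has the same time average. As $X_t-X_t^*$ never changes sign, $u_{x_0}(t)=\langle|f(X_t)-f(X_t^*)|\rangle$ tends to zero in time average. Order preservation gives
\begin{equation*}
u_{x_0}(t)\le2P(|X_s|>M)+u_M(t-s)+u_{-M}(t-s).
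\end{equation*}
Averaging over $s\in[0,t]$ yields $\limsup_t u_{x_0}(t)\le2\mu(|x|\ge M)$ for every $M$. Hence
\begin{equation}\label{sync}
X_t-X^*_t\to0\quad\text{in probability}.
\end{equation}
By order preservation this extends to any random initial point, which proves uniqueness.

The laws of $X_t$ and $X_t^*$ have pdfs for $t\ge1$. Indeed, under the noise $B+m\chi$ either position is a bi-Lipschitz function of $m$. So for almost every $m$ it lies in a given Lebesgue null set with probability zero, and by equivalence the same holds for $m=0$.

We now bound the tails from above. Let $\theta>1$, and choose $\kappa'<\kappa$ with $\theta'=\theta(\kappa')>1$. Choose $M_0>|x_0|$ so that ${\rm sgn}(x)b(x)\le-\kappa'|x|^{-\nu}$ for $|x|\ge M_0$. Let ${\cal T}_t$ be the supremum of those $u$ for which the solution released from $M_0$ at time $t-u$ stays in $[M_0,\infty)$ until $t$.

Suppose that such a $u$ lies in $[j,j+1)$, with $j\ge2$ an integer. Unless $B$ oscillates by more than $\ln j$ on $[t-j-1,t-j]$, this solution is at most $M_0+\ln j$ at time $t-j$. Its subsequent path then serves as $z$ in Eq.~\eqref{crit} for a time $j$, with $\kappa'$ and $m=M_0+\ln j$. The total probability is at most $Ce^{-c\ln^2j}+j^{-\theta'+o(1)}$. Summing over $j$, we get
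\begin{equation}\label{age}
P({\cal T}_t\ge u)\le u^{1-\theta'+o(1)} .
\end{equation}

The stationary process $\bar X_t=\sup_{s\le t}\varphi_{s,t}(M_0)$ dominates $X_t$. By considering the last visit to $M_0$, we may restrict this supremum to $s\ge t-{\cal T}_t$, and we have $\bar X_t\le M_0+\sup_{0\le u\le{\cal T}_t}(B_t-B_{t-u})$. Eq.~\eqref{age} with $u=(R/\ln R)^{1/H}$, together with Fernique's bound, gives
\begin{equation}\label{up}
P(\bar X_t>R)\le R^{-(\theta'-1)/H+o(1)} .
\end{equation}
The negative side is treated in the same way. Hence the laws of $X_t$ are tight and a steady state exists. By Eq.~\eqref{sync}, $X_t^*$ is the limit in probability of $\varphi_{s,t}(M_0)$ as $s\to-\infty$, so $X^*_t\le\bar X_t$ as well. Letting $\kappa'\uparrow\kappa$ gives the upper bound in Eq.~\eqref{tail}.

The central step is the converse: {\em whenever a steady state exists,}
\begin{equation}\label{low}
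\liminf_{R\to\infty}\frac{\ln\mu(x>R)}{\ln R}\ge\frac{1-\theta}H .
\end{equation}
With its mirror image this completes (B). The left side is not positive, so it also proves (C).

This time take $\kappa'>\kappa$ and $\theta'=\theta(\kappa')$. Apply the factorization property to $\kappa'$, with $K^\delta>2$. We first show that the events $E_j$ are compatible with the particle being in the well at time zero.

Fix $M>0$. For $0\le j\le n-2$ consider, on the interval $[-r_{j+1},-r_j]$, the two solutions started from $\pm M$ and driven by
\begin{equation}\label{two}
B^{(j)}_t+B^{(j+1)}_t\pm v\,r_j^{H-1}t .
\end{equation}
Let $A_j$ be the event that the upper one ends above $M$ or the lower one ends below $-M$. Define $A_{n-1}$ in the same way but without the linear term, and let $A_n=\{|X^*_{-r_n}|>M\}$. Then $A_j$ depends only on $B^{(j)}$ and $B^{(j+1)}$ for $j<n$, and $A_n$ only on $B^{(n)}$.

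On $[-r_{j+1},-r_j]$ the components below $j$ are constant. If all $E_i$ occur, those above $j+1$ have total slope at most $v\sum_{i\ge j+2}r_i^{H-1}\le vr_j^{H-1}$ in modulus. By Eq.~\eqref{order} and downward induction on $j$, if all $E_j$ occur and no $A_j$ does, then $|X^*_{-\ell}|\le M$.

The events $A_j$ can be made rare. Let $c_0$ be the probability that $\partial_tB^{K^2,\infty}\ge v$ on $[-K,0]$. For $H=1/2$ we have $c_0=1$. Otherwise $c_0>0$, since adding a suitable constant drift to $W$ on $[-K^2-1,-K^2]$ raises this derivative uniformly by any prescribed amount. For $j\le n-2$ the remainder $B^{r_{j+2},\infty}$ is independent of the noises \eqref{two}. With probability at least $c_0$ its slope dominates $vr_j^{H-1}$, and likewise for the opposite sign. Hence, for all $j<n$,
\begin{equation*}
c_0P(A_j)\le P(\varphi_{0,s}(M)>M)+P(\varphi_{0,s}(-M)<-M),
\end{equation*}
where $s=r_{j+1}-r_j\ge\ell$. By Eq.~\eqref{sync} the right side tends to $\mu(|x|>M)=P(A_n)$ as $s\to\infty$. Choosing $M$ and then $\ell$ large, we get $P(A_j)\le\frac18K^{-2(\theta'+\delta)}$ for all $j$ and $n$.

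Under $Q=P(\,\cdot\,|\bigcap_jE_j)$ the components remain independent, and $Q(A_j)\le1/8$ by (i). The local lemma (Lemma 5.1.1 of Ref.~\cite{as}, with all weights $1/2$) states the following. If each of $A_0,\dots,A_n$ has probability at most $1/8$, and $A_j$ is independent of the family $\{A_i:|i-j|\ge2\}$, then none of them occurs with probability at least $2^{-n-1}$. This applies under $Q$.

To pass from time $-\ell$ to $0$ we also require that $B^{(-1)}$, on which no $A_j$ depends, be bounded on $[-\ell,0]$ by a constant. If the constant is large this costs a factor at most $2$. By (ii) and boundedness of $b$, there is then an $M_1$ independent of $n$ such that
\begin{equation}\label{joint}
P\Big(\{|X_0^*|\le M_1\}\cap\bigcap_jE_j\Big)\ge K^{-(\theta'+2\delta)(n+2)} .
\end{equation}
Enlarge $M_1$ so that $b(x)\ge-\kappa'x^{-\nu}$ for $x\ge M_1$.

On the event in Eq.~\eqref{joint} add $h+m'\chi$ to the noise, where $m'=m+2M_1+\sup|b|+1$. This leaves $X^*_0$ unchanged. By (iii) the new solution satisfies, for $1\le t\le r_n$,
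\begin{equation*}
X^*_t\ge M_1+1+z_t+\int_1^t\big[\kappa'z_s^{-\nu}+b(X^*_s)\big]ds .
\end{equation*}
As after Eq.~\eqref{crit}, the integral cannot become negative. So the shifted noise belongs to the event
\begin{equation*}
F=\{X_0^*\le M_1,\ X^*_t>M_1+\eta t^H\ \text{for}\ 1\le t\le r_n\}.
\end{equation*}
For large $n$, Eq.~\eqref{shift} gives
\begin{equation*}
-\ln P(F)\le\big(\sqrt{\theta'+2\delta}+\sqrt\delta\big)^2\ln r_n .
\end{equation*}
The translates of $F$ that start at the integer times in $[-r_n,-r_n/2]$ are disjoint and equally probable. Each of them forces $X_0^*>\eta(r_n/2)^H$. Therefore
\begin{equation*}
\mu\big(x>\eta(r_n/2)^H\big)\ge(r_n/2-1)\,P(F).
\end{equation*}
Since $r_{n+1}/r_n$ is fixed, this bounds the tail at all large $R$. Letting $n\to\infty$, $\delta\to0$ and $\kappa'\downarrow\kappa$ proves Eq.~\eqref{low}.

It remains to find the speed of thermalization. Let $\theta>1$, and take $\kappa'<\kappa$, $\theta'$ and $M_0$ as for Eq.~\eqref{age}. The force points inward outside $[-M_0,M_0]$, so
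\begin{equation}\label{cut}
|X_t|\le M_0+2\sup_{0\le s\le t}|B_s| .
\end{equation}
Thus $P(|X_t|>t^H\ln t)\le Ce^{-c\ln^2t}$, whereas $\mu$ gives this region the mass $t^{1-\theta+o(1)}$. That is the lower bound in Eq.~\eqref{rate}.

For the upper bound we couple $X$ with $X^*$. Put $N=\lceil\ln^2t\rceil$, $d=t/(N+1)$, $t_i=id$ and $\Delta=t^{1-\delta}$, with $0<\delta<1$. We claim that, for $M$ large and fixed,
\begin{multline}\label{visits}
P\big(\bar X_{t_i}>M\text{ for more than }N/5\text{ of }i=1,\dots,N\big)\\
\le t^{-(1-\delta)(\theta'-1)+o(1)} .
\end{multline}
By Eq.~\eqref{age} we may replace each $\bar X_{t_i}$ by the supremum over release times in $[t_i-\Delta,t_i]$. On this window write $B=\tilde B^{(i)}+g^{(i)}$, where
\begin{equation*}
\tilde B^{(i)}_s=c_H\int_{t_{i-1}}^s(s-u)^{H-\frac12}dW_u .
\end{equation*}
The $\tilde B^{(i)}$ are independent and the $g^{(i)}$ are smooth. By scaling, all $g^{(i)}$ have slope at most $v_t=d^{H-1}\ln t$ in modulus, outside an event of probability $CNe^{-c\ln^2t}$.

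Let $D_i$ be the event that the windowed supremum exceeds $M$ for the noise $\tilde B^{(i)}_s+v_ts$. These events are independent. When the slope bounds hold, an exceedance for $B$ implies $D_i$, and $D_i$ implies an exceedance for $B_s+2v_ts$. A slope $2v_t$ on the window is produced by a shift of norm $O(v_t\Delta^{1-H})=o(1)$. Hence $P(D_i)\le P(\bar X_0>M)+o(1)$, which is below $(2e)^{-5}$ for large $M$ and $t$. More than $N/5$ of the $D_i$ then occur with probability at most $2^N(2e)^{-N}=e^{-N}$. This proves Eq.~\eqref{visits}.

Next we extract independent kicks from the noise. Let $\chi_i(s)=\chi(s-t_i)$. Splitting the integral \eqref{norm} at $|\xi|=|t_i-t_j|^{-1}$ and integrating by parts gives $(\chi_i,\chi_j)=O(d^{-H})$ for $i\ne j$. So for large $t$ the Gram matrix of the $\chi_i$ has norm at most $2\|\chi\|^2$. Let $\zeta_i$ be independent centered Gaussian variables of variance $1/(2\|\chi\|^2)$. The covariance of $\sum\zeta_i\chi_i$ is then dominated by that of $B$. Consequently
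\begin{equation*}
B\overset{\rm law}=B'+\sum_{i=1}^N\zeta_i\chi_i ,
\end{equation*}
with $B'$ continuous, Gaussian and independent of the kicks.

Run $X$ from $x_0$ and $X^*$ from $x_*(B')$, with the same $B'$ and with kicks $\zeta_i$ and $\zeta_i^*$ chosen successively. Suppose that both lie in $[-M,M]$ at time $t_i$ and have not yet met. Their positions at $t_i+1$ are functions of the kicks with slopes in $[e^{-L},e^L]$, and at zero kick they differ by at most $2Me^L$. Their conditional pdfs therefore overlap by at least some $c_1>0$, independent of $B'$, $i$ and $t$. We couple the two kicks so that the positions coincide with conditional probability at least $c_1$. In all other cases we take $\zeta_i^*=\zeta_i$.

Each kick keeps its Gaussian law, given $B'$ and all earlier kicks, so each process has the correct law. Apply Eq.~\eqref{visits} to both processes and both signs. Outside the four exceptional events, both lie in $[-M,M]$ at $N/5$ or more of the times $t_i$. Hence
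\begin{equation*}
P(X_t\ne X_t^*)\le(1-c_1)^{N/5}+t^{-(1-\delta)(\theta'-1)+o(1)} .
\end{equation*}
Letting $\delta\to0$ and $\kappa'\uparrow\kappa$ proves Eq.~\eqref{rate}.

The upper bound in Eq.~\eqref{mom} follows by integrating Eq.~\eqref{up} up to $R=t^H\ln t$ and using Eq.~\eqref{cut} beyond it. For the lower bound take $R=t^{H(1-\delta)}$. The tail \eqref{tail} then dominates the error \eqref{rate}, so $\langle|X_t|^q\rangle\ge R^{q-(\theta-1)/H+o(1)}$. Letting $\delta\to0$ completes (D).

We close with the limiting cases. At $H=1/2$, Eq.~\eqref{Y} is a Bessel process and $\theta=\alpha+1/2$. We recover the tail $R^{1-2\alpha}$ and $T_{max}=2\epsilon_0/k_B$ of Ref.~\cite{gs}, and the relaxation exponents of Refs.~\cite{kb,hms}. For every $H$, Eq.~\eqref{bounds} gives the low-temperature form of the tail index,
\begin{equation}
\frac{\theta-1}H=\frac{\epsilon_0}{Hk_BT}\big[1+O(\sqrt T)\big],\qquad T\to0 .
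\end{equation}
As $T$ grows this index decreases continuously, so the moments of $\rho_*$ are lost one by one. By convexity the index vanishes linearly at $T_{max}$, and
\begin{equation}
\epsilon_0\le k_BT_{max}\le\frac{\epsilon_0}{(1-\sqrt{1-H})^2} .
\end{equation}
In particular $k_BT_{max}/\epsilon_0\to1$ as $H\to1$.

Our estimates use only one-sided comparisons of the force, so they also apply away from the marginal case. If $a=0$ in Eq.~\eqref{marg}, there is no steady state at any $T>0$. If $a=\infty$, one exists at every $T$, and both its tails and the distance \eqref{rate} decay faster than any power. This agrees with the criterion of Refs.~\cite{gcm,ms}. We have not determined the prefactors in Eqs.~\eqref{tail}--\eqref{mom}, the behavior at $T=T_{max}$ itself, or a closed form of $\theta$ for $H\ne1/2$.

\end{document}
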